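\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Ex}[1]{\mathbf{E}\left[\,#1\,\right]}
\newcommand{\Pro}[1]{\mathbf{Pr}\left[\,#1\,\right]}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}

\title{A Short Comparison of the Sequential and Parallel Dispersion Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In internal diffusion limited aggregation (IDLA) on an $n$-vertex graph, $n$ particles leave a common origin and each walks randomly until it finds a vacant vertex. The length of the longest walk is called the dispersion time. Rivera, Sauerwald, Stauffer and Sylvester proved that this time is stochastically larger when the particles move in parallel than when they move one after another, and that the two expectations differ by a factor $\mathcal{O}(\log n)$.

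We give a short, self-contained proof of both statements by a single induction. The inductive step gives one particle of the parallel process a head start. This never delays the process, and it saves time only if that particle would have been the last to settle. The resulting factor is $1+\frac12+\dots+\frac1{n-1}$.
\end{abstract}

\section{Introduction}

Internal diffusion limited aggregation (IDLA) is a growth model due to Meakin \& Deutch \cite{MD} and Diaconis \& Fulton \cite{DF}. Take a connected graph $G$ with $n$ vertices and put $n$ particles on a vertex $v$, the \emph{origin}. One of them settles there at once. Each of the others follows a simple random walk and settles when it finds a vacant vertex.

Rivera, Sauerwald, Stauffer and Sylvester \cite{RSSS} compared two schedules for these walks. In \emph{Sequential-IDLA} each walk is completed before the next begins. In \emph{Parallel-IDLA} time is divided into rounds, and every unsettled particle takes one step per round. If several particles reach a vacant vertex together, the one with the smallest index settles. The \emph{dispersion times} $\tau^v_{seq}(G)$ and $\tau^v_{par}(G)$ are the lengths of the longest walks under the two schedules.

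\subsection{Our Contributions}

We give a new proof of the main theorem of \cite{RSSS} (Theorem 1 there, proved as Theorems 4.1 and 4.2), together with the accompanying statement on the total number of steps. Write $H_m=\sum_{k=1}^m 1/k$, and write $Y\preceq Z$ if $\Pro{Y>t}\le\Pro{Z>t}$ for all $t$.

\begin{theorem}[see Theorem \ref{thm:general}]\label{thm:main}
Let $G$ be a connected graph on $n\ge2$ vertices and let $v$ be any vertex. Then
\[
\tau^v_{seq}(G)\preceq\tau^v_{par}(G)
\qquad\text{and}\qquad
\Ex{\tau^v_{par}(G)}\le H_{n-1}\cdot\Ex{\tau^v_{seq}(G)},
\]
where $H_{n-1}\le 1+\log n$. Moreover, the law of the total number of steps is the same under both schedules.
\end{theorem}

Apart from the explicit constant, the statement is due to \cite{RSSS}. Our contribution is the proof, which needs no outside result beyond the strong Markov property and the fact that a random walk on $G$ visits every vertex.

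\subsection{Techniques Used}

We compare the parallel process with a copy in which one particle completes its walk before the others start. A settled particle may exchange roles with a passing one, so we can let this special particle give way to all the others. The others then behave identically in the two copies. All that is left to compare is two positions on a single path, and these meet. With $m$ unsettled particles, the head start matters only if the special particle is the last of the $m$ to settle. Symmetry turns this into a factor $1/m$, and summing over $m$ gives the logarithm.

\subsection{Related Work}

The only earlier proof of the theorem that we know is the original one \cite{RSSS}. It records entire histories as arrays and defines two ``Cut \& Paste'' algorithms on them. These are shown to be probability-preserving bijections between sequential and parallel histories, and one of them is shown never to shorten the longest row. For the logarithm, a further argument runs the other algorithm on randomly permuted rows and bounds how often the longest row is cut. Two themes of that proof remain in ours: sequential walks are extracted one at a time, and the logarithm comes from symmetry between particles. We dispense with the arrays, the algorithms, the bijections and the tracking of a trajectory through repeated cuts.

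The freedom to exchange the roles of particles underlies the commutativity theorem of Diaconis \& Fulton \cite{DF}. Moore and Machta \cite{MM} showed in this spirit that parallel and sequential growth give the same distribution of clusters. A particle which gives way to all others is a standard device, known as a second-class particle or \emph{tracer}. Cabezas, Rolla and Sidoravicius \cite{CRS} used tracers for annihilating systems. Our tracer, which pauses and resumes along a path of its own, is of the kind used by Bahl, Barnet, Johnson and Junge \cite{BBJJ}. Johnson, Junge, Lyu and Sivakoff \cite{JJLS} used a related construction to compare sequential and simultaneous release. The comparisons in \cite{BBJJ,JJLS} concern occupation times summed over all particles. To control the longest walk, we start the same tracer from two different points of its path.

\section{Preliminaries}\label{sec:prelim}

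Fix $G=(V,E)$ and the origin $v$. For the induction we allow a general initial aggregate. Let $v\in A\subseteq V$ and $m=|V\setminus A|$. A process \emph{started from $A$} has one settled particle on each vertex of $A$ and $m$ unsettled particles at $v$. Denote the two dispersion times by $\tau_{seq}(A)$ and $\tau_{par}(A)$, and the total numbers of steps by $W_{seq}(A)$ and $W_{par}(A)$. All four are zero when $A=V$.

\paragraph{The Sequential Process.}
Suppose that $m\ge1$. Let $X=(X(t))_{t\ge0}$ be a random walk from $v$, and put
\[
\rho=\min\{t: X(t)\notin A\},\qquad A'=A\cup\{X(\rho)\}.
\]
If the first particle follows $X$, it takes $\rho$ steps and leaves behind the aggregate $A'$. Thus
\begin{equation}\label{eq:seq}
\tau_{seq}(A)=\max\{\rho,S'\},
\end{equation}
where, conditionally on $(\rho,A')$, the variable $S'$ is distributed as $\tau_{seq}(A')$.

\paragraph{The Parallel Process.}
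If we record only the number of particles on each vertex, settled or not, then Parallel-IDLA is the Markov chain with the following rule.
\begin{itemize}
\item[(P)] In each round, every non-empty vertex keeps one particle and sends each of its other particles to an independent, uniformly random neighbour.
\end{itemize}
The dispersion time is the last round in which a particle moves, or zero if none ever moves. Both this time and the total number of steps are determined by the particle counts. Their laws therefore do not depend on \emph{which} particle a vertex keeps.

\paragraph{Road Map.}
Section \ref{sec:coupling} constructs the coupling, proves two lemmas about it and carries out the induction. Section \ref{sec:conc} contains closing remarks.

\section{Coupling and Stochastic Domination}\label{sec:coupling}

Theorem \ref{thm:main} is the case $A=\{v\}$ of the following result.

\begin{thm}\label{thm:general}
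Let $v\in A\subseteq V$ and $m=|V\setminus A|$. Then
\begin{enumerate}
\item[(i)] $\tau_{seq}(A)\preceq\tau_{par}(A)$,
\item[(ii)] $\Ex{\tau_{par}(A)}\le H_m\cdot\Ex{\tau_{seq}(A)}$,
\item[(iii)] $W_{seq}(A)$ and $W_{par}(A)$ have the same law.
\end{enumerate}
\end{thm}

\subsection{The Coupling}

Let $m\ge1$, and let $X$, $\rho$ and $A'$ be as in Section \ref{sec:prelim}. Independently of $X$, run Parallel-IDLA with $A$ initially occupied but with only $m-1$ unsettled particles at $v$. Call all the particles of this process \emph{ordinary}, and let $B_t$ be the set of vertices holding an ordinary particle after $t$ rounds. Then $A=B_0\subseteq B_1\subseteq\cdots$, and some vertex belongs to none of these sets.

Now add one more particle, the \emph{tracer}, which the ordinary particles ignore. The tracer travels along the path $X$. It waits while it is alone on its vertex, and otherwise takes the next step of $X$. That is, its position after $t$ rounds is $X(j_t)$, where
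\begin{equation}\label{eq:tracer}
j_{t+1}=\begin{cases} j_t+1&\text{if }X(j_t)\in B_t,\\ j_t&\text{otherwise.}\end{cases}
\end{equation}
The combined system obeys (P). Indeed, a vertex of $B_t$ keeps its settled ordinary particle and sends away all the others, a vertex holding only the tracer keeps it, and each move of the tracer uses a fresh step of $X$.

We run this system twice, with the same ordinary particles and the same path $X$.
\begin{itemize}
\item In the \emph{first system} the tracer has index $j_t$, starting from $j_0=0$. There are $m$ surplus particles at $v$, so this is Parallel-IDLA started from $A$. Let $T$ be its dispersion time.
\item In the \emph{second system} the tracer has index $j'_t$, which also follows \eqref{eq:tracer} but starts from $j'_0=\rho$. The tracer initially fills the vertex $X(\rho)$. By the strong Markov property, conditionally on $(\rho,A')$ this is Parallel-IDLA started from $A'$. Let $T'$ be its dispersion time.
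\end{itemize}
Finally, define
\[
\sigma=\min\{t\ge1: X(t)\notin B_{t-1}\},\qquad
\cL=\{\text{all ordinary particles have settled before round }\sigma\}.
\]
We have $\sigma\ge\rho$ because every $B_t$ contains $A$, and $\sigma<\infty$ almost surely because $X$ visits every vertex.

\medskip
\noindent\textbf{Example:} On the complete graph with vertices $v,a,b,c$, take $A=\{v,a\}$. Suppose that the one unsettled ordinary particle walks $v,a,b$ and that $X$ begins $v,a,v,b,c$. Then $\rho=3$ and $\sigma=4$. For $t=0,\dots,4$ the indices are $j_t=0,1,2,3,4$ and $j'_t=3,3,3,4,4$, so $T=4$ and $T'=3$.

\begin{lem}\label{lem:meet}
The two systems coincide from the end of round $\sigma$ onwards, and
\[
\max\{\rho,T'\}\le T\le T'+\rho\cdot\ind_{\cL}.
\]
\end{lem}

\begin{proof}
Since $X(t)\in B_t$ for all $t<\sigma$, the first tracer moves in each of the rounds $1,\dots,\sigma$, and so $j_\sigma=\sigma$. It never overtakes the second tracer, because the two indices grow by at most one per round and stay together once they are equal. The second tracer starts at index $\rho\le\sigma$ and cannot pass index $\sigma$ in the first $\sigma$ rounds, because $X(\sigma)\notin B_t$ for $t<\sigma$. Hence $j'_\sigma=j_\sigma=\sigma$, and the systems agree from then on. As the first system has a move in round $\sigma$, it follows that
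\begin{equation}\label{eq:max}
T=\max\{\sigma,T'\}.
\end{equation}
The lower bound now follows from $\sigma\ge\rho$. For the upper bound, the second tracer makes at least $\sigma-\rho$ moves, so $\sigma\le T'+\rho$. If $\cL$ fails, then an ordinary particle moves in round $\sigma$, so $\sigma\le T'$.
\end{proof}

The next lemma bounds the expected time saved by the head start.

\begin{lem}\label{lem:last}
We have $\Ex{\rho\cdot\ind_{\cL}}\le\frac1m\,\Ex{\tau_{seq}(A)}$.
\end{lem}

\begin{proof}
Let $X_1,\dots,X_m$ be independent random walks from $v$, with exit times $\rho_1,\dots,\rho_m$ from $A$. Run the usual Parallel-IDLA from $A$, with no tracer, in which particle $i$ follows $X_i$ until it settles. Let $\sigma_i$ be the first round in which particle $i$ steps on a vertex that was vacant when the round began. Let $\cL_i$ be the event that all other particles have settled before round $\sigma_i$. On $\cL_i$ particle $i$ settles strictly last, so the events $\cL_1,\dots,\cL_m$ are disjoint.

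Before round $\sigma_i$, particle $i$ has no effect on the others. Therefore $\rho_i$, $\sigma_i$ and $\cL_i$ are exactly the $\rho$, $\sigma$ and $\cL$ obtained by taking $X=X_i$ and letting the remaining $m-1$ walks, in their original order, drive the ordinary particles. This gives
\[
m\cdot\Ex{\rho\cdot\ind_{\cL}}=\sum_{i=1}^m\Ex{\rho_i\cdot\ind_{\cL_i}}\le\Ex{\max_{1\le i\le m}\rho_i}.
\]
Now let the same walks drive Sequential-IDLA from $A$. No particle can settle before leaving $A$, so $\max_i\rho_i\le\tau_{seq}(A)$.
\end{proof}

\subsection{The Induction}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We use induction on $m$, the case $m=0$ being trivial. For $m\ge1$ the set $A'$ misses $m-1$ vertices, so the induction hypothesis applies conditionally on $(\rho,A')$.

\smallskip
\noindent\textit{Item (i)}: Conditionally on $(\rho,A')$ we have $S'\preceq T'$. By \eqref{eq:seq} and Lemma \ref{lem:meet},
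\[
\tau_{seq}(A)=\max\{\rho,S'\}\preceq\max\{\rho,T'\}\le T,
\]
and $T$ is distributed as $\tau_{par}(A)$.

\smallskip
\noindent\textit{Item (ii)}: The induction hypothesis and \eqref{eq:seq} give $\Ex{T'}\le H_{m-1}\Ex{S'}\le H_{m-1}\Ex{\tau_{seq}(A)}$. By Lemmas \ref{lem:meet} and \ref{lem:last},
\[
\Ex{T}\le\Ex{T'}+\Ex{\rho\cdot\ind_{\cL}}\le\Big(H_{m-1}+\frac1m\Big)\Ex{\tau_{seq}(A)}=H_m\cdot\Ex{\tau_{seq}(A)}.
\]

\smallskip
\noindent\textit{Item (iii)}: The two tracers start $\rho$ indices apart and finish at the same index, so the first system makes exactly $\rho$ more moves than the second. Thus, conditionally on $(\rho,A')$, its total is distributed as $\rho+W_{par}(A')$. The sequential total is conditionally distributed as $\rho+W_{seq}(A')$, and these laws agree by the induction hypothesis.
\end{proof}

\section{Conclusions}\label{sec:conc}

\subsection{Summary of Our Results}

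One coupling, which changes the starting point of a single particle, gives the stochastic domination, the logarithmic converse and the equality in law of the total number of steps. The argument uses no special feature of simple random walk. Like that of \cite{RSSS}, it applies to any irreducible Markov chain on $V$, including the lazy walk, provided every transition is counted as a move.

\subsection{Further Directions}

Rivera, Sauerwald, Stauffer and Sylvester ask whether the two expected dispersion times, each maximised over the origin, are always within a constant factor of each other. We do not settle this. By \eqref{eq:max} a head start saves exactly $\max\{\sigma-T',0\}$ rounds, so one possible approach is to estimate these savings more sharply than by $\rho\cdot\ind_{\cL}$.

\end{document}
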